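\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}

\let\<\langle
\let\>\rangle
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\cA{\mathcal A}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Simple conformal algebras and special GD-algebras]
{Simple Lie conformal algebras, special Gelfand--Dorfman algebras, and locality identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelfand--Dorfman algebras (GD-algebras) encode the Lie conformal algebras with a bracket of degree one.
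The special GD-algebras are those that come from differential Poisson algebras.
We prove that, in characteristic zero, every simple Lie conformal algebra of arbitrary rank whose bracket
has bounded degree is either a current algebra or a subalgebra of the conformal algebra of a differential Poisson field.
For finitely generated simple algebras we solve two embedding problems. Such an algebra embeds into the conformal
algebra of a special GD-algebra if and only if it satisfies a quadratic locality identity, and it embeds into an
associative conformal algebra if and only if it satisfies a cubic one.
We also show that linear growth of Roitman's locality function does not suffice for the latter embedding.
\end{abstract}

\maketitle

\section{Introduction}

Hamiltonian operators that depend linearly on the field variables were considered by Gelfand and Dorfman \cite{GD}.
The algebraic structures behind these operators are now called Lie conformal algebras \cite{Kac}.
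Throughout the paper, the base field $\Bbbk$ has characteristic zero.

A {\em Lie conformal algebra} is a $\Bbbk[\partial]$-module $L$ with a bilinear bracket
$[x_\lambda y]=\sum_{n\ge 0}\frac{\lambda^n}{n!}x_{(n)}y\in L[\lambda]$
such that the operators $x(\lambda)\colon y\mapsto [x_\lambda y]$ satisfy
\begin{gather}
(\partial x)(\lambda)=[\partial,x(\lambda)]=-\lambda x(\lambda), \label{eq:Sesq}\\
x(\lambda)y=-\sum_{n\ge0}\frac{(-\lambda-\partial)^n}{n!}\,y_{(n)}x, \label{eq:Skew}\\
[x(\lambda),y(\mu)]=[x_\lambda y](\lambda+\mu). \label{eq:Jacobi}
\end{gather}
It is {\em simple} if the bracket is nonzero and $0$, $L$ are its only ideals.

A {\em GD-algebra} is a linear space $V$ with two bilinear operations $\circ$ and $[\cdot,\cdot]$ for which the formula
\begin{equation}\label{eq:Quadratic}
[a_\lambda b]=[a,b]+\lambda\, a\circ b+(\lambda+\partial)\, b\circ a,\quad a,b\in V,
\end{equation}
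turns $Q(V)=\Bbbk[\partial]\otimes V$ into a Lie conformal algebra. Equivalently, $\circ$ is a Novikov product,
$[\cdot,\cdot]$ is a Lie bracket, and they are linked by one identity of degree three \cite{GD,Xu}.
The algebras $Q(V)$ are called {\em quadratic}. A Lie algebra $\fg$ with zero product $\circ$ gives
the {\em current algebra} $\Cur\fg$.

Every Poisson algebra $P$ with a derivation $d$ of both operations gives a GD-algebra $P^{(d)}$, in which
$a\circ b=a\,d(b)$ and $[a,b]=\{a,b\}$. The subalgebras of the algebras $P^{(d)}$ are the {\em special} GD-algebras.
Kolesnikov, Sartayev, and Orazgaliev \cite{KSO} found identities of degree four that hold in all special
GD-algebras but not in all GD-algebras; see also \cite{KS,ZHSC}.
This raises the question of how much of the theory of conformal algebras is accounted for by differential Poisson algebras.

For simple algebras of finite rank over $\mathbb C$, the answer follows from the theorem of D'Andrea and Kac \cite{DK}.
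These are the Virasoro algebra and the current algebras of simple Lie algebras, and all of them come from special GD-algebras.
In infinite rank many simple algebras have been constructed \cite{Xu,HW,SY}, but we know of no structure theorem
that covers even the quadratic ones. Our main result is such a theorem. It needs no assumption on growth, gradings,
or the number of generators. We write $\partial_\lambda$ for $\partial/\partial\lambda$.

\begin{definition}
A Lie conformal algebra $L$ is {\em uniformly local} if there are a subspace $V$ with $L=\Bbbk[\partial]V$
and an integer $N\ge1$ such that
\begin{equation}\label{eq:Uniform}
(\partial_\lambda-\partial_\mu)^N u(\lambda)v(\mu)=0\quad\text{for all } u,v\in V.
\end{equation}
\end{definition}

This holds with $N=2r+1$ whenever the bracket has bounded degree, that is,
$L=\Bbbk[\partial]V$ and $[V_\lambda V]\subseteq\sum_{i+j\le r}\lambda^i\partial^jV$.
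Indeed, $u(\lambda)v(\mu)$ has degree at most $2r$ on $V$, and
$u(\lambda)v(\mu)\partial=(\partial+\lambda+\mu)u(\lambda)v(\mu)$.
In particular, every quadratic algebra is uniformly local with $N=3$.

\begin{theorem}\label{thm:Poisson}
Let $L$ be a simple uniformly local Lie conformal algebra. Then at least one of the following holds:
\begin{itemize}
\item[(a)] $L\simeq\Cur\fg$ for a simple Lie algebra $\fg$;
\item[(b)] $L$ embeds into $Q(F^{(d)})$ for a Poisson field $F$ with a derivation $d$.
The elements of $V$ are mapped to polynomials in $\partial$ of degree less than $N/2$,
and $d$ does not annihilate all of their coefficients.
\end{itemize}
In both cases $L$ is a subalgebra of $Q(V')$ for a special GD-algebra $V'$.
\end{theorem}

Thus every simple quadratic algebra $Q(V)$ lies in the quadratic algebra of a special GD-algebra,
although $V$ itself may fail to be special (Example~\ref{exmp:sl2}).

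One motivation for special GD-algebras is another embedding problem \cite{Kol}.
An associative conformal algebra has a sesquilinear product with $a_\lambda(b_\mu c)=(a_\lambda b)_{\lambda+\mu}c$,
and it is a Lie conformal algebra relative to $[a_\lambda b]=a_\lambda b-b_{-\lambda-\partial}a$.
Roitman \cite{Ro00} showed that not every Lie conformal algebra embeds into an associative one.
His obstruction is the {\em locality function} $S(l)$ of a finite generating set: the least integer
such that all monomials of length $l$ in the generators vanish when the indices $n$ of their products add up to at least $S(l)$.
This function grows at most linearly in an embeddable algebra, and algebras with bounded $S$ are embeddable \cite{Ro05}.
These results leave open whether linear growth suffices.
We settle the embedding problem for finitely generated simple algebras by means of a different invariant.

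\begin{definition}
Let $L$ be generated by a finite set $X$, and let $m\ge2$. We say that $L$ is {\em $m$-local} if, for some $N$,
\begin{equation}\label{eq:mLocal}
\prod_{1\le i<j\le m}(\partial_{\lambda_i}-\partial_{\lambda_j})^N\, a_1(\lambda_1)\cdots a_m(\lambda_m)=0
\quad\text{for all } a_1,\dots,a_m\in X.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:Criteria}
Let $L$ be a simple Lie conformal algebra generated by a finite set $X$.
\begin{itemize}
\item[(i)] The following are equivalent: $L$ embeds into $Q(V)$ for a special GD-algebra $V$;
$L$ embeds into a quadratic algebra; $L$ is $2$-local.
\item[(ii)] The following are equivalent: $L$ embeds into an associative conformal algebra;
$L$ is $3$-local; $L$ is $m$-local for some $m$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:Counter}
There is a simple Lie conformal algebra on three generators with $S(l)\le 4l$
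that does not embed into an associative conformal algebra.
\end{theorem}

Several ideas come from earlier work. Theorem~\ref{thm:Poisson} is in the spirit of Kirillov's theorem that
local Lie brackets on a line bundle have order one \cite{Kir}. For modules over the Witt algebra,
the expressions in \eqref{eq:Uniform} correspond to the differentiators of Billig and Futorny \cite{BF}.
The Poisson structure on the associated graded algebra of a conformal envelope was studied by Kolesnikov \cite{Kol}.
The only deep result that we use is the theorem of Zelmanov and Kostrikin on sandwiches \cite{ZK}, recalled in Section~\ref{sec:Order}.

The plan of the paper is the following.
Section~\ref{sec:Locality} collects the basic facts about locality identities.
In Section~\ref{sec:Order} we define the order of an operator on a uniformly local algebra and prove
the main estimate: the orders of the powers of a derivation exceed their linear rate of growth by at most $8N$.
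In Section~\ref{sec:Poisson} we deduce Theorem~\ref{thm:Poisson} and Theorem~\ref{thm:Criteria}(i).
Section~\ref{sec:Assoc} contains the proofs of Theorem~\ref{thm:Criteria}(ii) and Theorem~\ref{thm:Counter}.

\section{Locality identities}\label{sec:Locality}

Let $L$ be a Lie conformal algebra. The operators $x_{(n)}$ are the {\em modes} of $x\in L$.
The modes of all elements span a Lie subalgebra $\fa\subseteq\End L$. For $f\in\Bbbk[t]$ put
$x\<f\>=f(\partial_\lambda)x(\lambda)|_{\lambda=0}$, so that $x\<t^n\>=x_{(n)}$. By \eqref{eq:Sesq} and \eqref{eq:Jacobi},
\begin{equation}\label{eq:Modes}
(\partial x)\<f\>=-x\<f'\>,\qquad
[x\<f\>,y\<g\>]=\sum_{n\ge0}\frac1{n!}(x_{(n)}y)\<f^{(n)}g\>.
\end{equation}
Define a linear map $G\mapsto[x,y]\<G\>$ on $\Bbbk[t_1,t_2]$ by $[x,y]\<f(t_1)g(t_2)\>=[x\<f\>,y\<g\>]$. Then
\begin{equation}\label{eq:Inverse}
(x_{(n)}y)\<g\>=[x,y]\<(t_1-t_2)^ng(t_2)\>.
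\end{equation}
In particular, this map vanishes on the ideal generated by $(t_1-t_2)^M$ if $[x_\lambda y]$ has degree less than $M$.
By \eqref{eq:Inverse}, the elements of $L$ whose modes all lie in a given ideal of $\fa$ form an ideal of $L$.
The formulas above remain valid in $R\otimes\fa$ for polynomials over a commutative $\Bbbk$-algebra $R$.

\begin{lemma}\label{lem:Powers}
Let $x,y\in L$, $g\in R[t]$, and $p\ge0$. For all large $p'$, every element $(x_{(n)}y)\<g^{p'}f\>$ with $n\ge0$, $f\in R[t]$
is a sum of commutators $[x\<g^pf_1\>,y\<g^pf_2\>]$ with $f_1,f_2\in R[t]$.
\end{lemma}

\begin{proof}
We have $g(t_1)\equiv g(t_2)$ modulo $t_1-t_2$. Hence $g(t_2)^{2p+M}$ lies in the ideal generated by
$g(t_1)^pg(t_2)^p$ and $(t_1-t_2)^M$. Now apply \eqref{eq:Inverse}.
\end{proof}

A pair $(u,v)$ of operator-valued power series is {\em local of order $M$} if
$(\partial_\lambda-\partial_\mu)^Mu(\lambda)v(\mu)=0$. For a pair of elements of $L$, this refers to the series $x(\lambda)$.
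Differentiating one of the series preserves the order, and multiplying it by its variable raises the order by at most one.

\begin{lemma}\label{lem:Uniform}
A finitely generated simple $2$-local algebra is uniformly local.
\end{lemma}

\begin{proof}
Suppose that $(x,y)$, $(x,a)$, and $(y,a)$ are local of order $M$ for all $a\in X$.
We claim that $(cx,y)$ and $(x,cy)$ are local of order $3M$ for all $c\in\fa$.

The algebra $L$ is spanned by products, so $\fa=[\fa,\fa]$ by \eqref{eq:Inverse}.
Also, $\fa$ is generated by the modes of $X$. Hence $\fa$ is spanned by the coefficients of the series
$c(\kappa)=[a(\kappa),c']$ with $a\in X$, $c'\in\fa$. Commuting $c(\kappa)$ with the locality relation for $(x,y)$, we get
\[
G:=(\partial_\lambda-\partial_\mu)^M[c(\kappa),x(\lambda)]\,y(\mu)
=-(\partial_\lambda-\partial_\mu)^Mx(\lambda)\,[c(\kappa),y(\mu)].
\]
For $w\in L$ we have $[x(\lambda),[a(\kappa),w(\gamma)]]=(x(\lambda)a(\kappa)w)(\lambda+\kappa+\gamma)$.
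Therefore $(\partial_\lambda-\partial_\kappa)^M$ kills $[c(\kappa),x(\lambda)]$, and likewise
$(\partial_\mu-\partial_\kappa)^M$ kills $[c(\kappa),y(\mu)]$.
Both operators thus kill $G$, and so does $(\partial_\lambda-\partial_\mu)^{2M}$.
Hence the pairs $([c,x(\lambda)],y(\mu))$ and $(x(\lambda),[c,y(\mu)])$ are local of order $3M$ for all $c\in\fa$.
By \eqref{eq:Inverse}, $(cx)(\lambda)$ is a linear combination of derivatives of series $[c'',x(\lambda)]$ with $c''\in\fa$.
The same holds for $y$, and the claim follows.

Put $V=\Bbbk X+\fa X$. Then $L=\Bbbk[\partial]V$ by \eqref{eq:Skew}. If the pairs in $X\times X$ are local of order $N$,
the claim gives order $3N$ on $V\times X$, and then order $9N$ on $V\times V$.
\end{proof}

\section{Sandwiches and the order of an operator}\label{sec:Order}

In this section $L$ is uniformly local and has zero center, and $V$, $N$ are as in \eqref{eq:Uniform}.
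Note that $\fa$ is spanned by the modes of $V$. For $x\in L$ put
\[
\deg x=\sup_{v\in V}\,\deg_\lambda v(\lambda)x .
\]
If $u,v\in V$ and $n\ge N$, then $u_{(n)}v$ is central by \eqref{eq:Uniform} and \eqref{eq:Inverse}, hence zero.
So $\deg v<N$ on $V$, and $\deg x$ is a nonnegative integer for every $x\ne0$.
By \eqref{eq:Skew}, the polynomials $v(\lambda)x$ and $x(\lambda)v$ have the same degree.

\begin{lemma}\label{lem:Degree}
Let $x,y\in L$.
\begin{itemize}
\item[(a)] For $v_i\in V$, the total degree of $v_1(\lambda_1)\cdots v_r(\lambda_r)y$ is at most $\deg y+(r-1)N$.
\item[(b)] For $x_1,x_2\in\fa V$, the total degree of $x_1(\alpha)x_2(\beta)y$ is at most $\deg y+3N$.
\item[(c)] For $x_1,x_2\in\fa x$, the total degree of $x_1(\alpha)x_2(\beta)y$ is at most $2\deg x+\deg y+3N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:Uniform} and Taylor's formula, $v_1(\lambda_1)v_2(\lambda_2)$ is a linear combination of the series
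$\lambda_1^n(v_1)_{(i)}\partial_{\lambda_2}^{\,n-i}v_2(\lambda_1+\lambda_2)$ with $i\le n<N$. Use induction on $r$.

(b) For $u,v\in V$, the series $(u_{(n)}v)(\alpha)$ is the coefficient of $\kappa^n/n!$ in $[u(\kappa),v(\alpha-\kappa)]$.
Apply (a) with $r=4$.

(c) By \eqref{eq:Skew}, $\fa x\subseteq\sum_{l\le\deg x}\partial^l\fa V$. Apply \eqref{eq:Sesq} and (b).
\end{proof}

Define the {\em order} of $u\in\End L$ by
\[
\ord u=\sup_{x\ne0}\,(\deg ux-\deg x).
\]
Then $\ord(uu')\le\ord u+\ord u'$ and $\ord(u+u')\le\max(\ord u,\ord u')$.
Lemma~\ref{lem:Degree}(a) gives $\ord c\le N$ for all $c\in\fa$.

An element $z\in L$ is a {\em sandwich} if $z(\alpha)z(\beta)=0$.
Derivations of $L$ are assumed to commute with $\partial$.

\begin{proposition}\label{prop:Key}
Suppose that $L$ has no nonzero sandwiches. Let $D$ be a derivation of $L$ with $\ord D<\infty$,
and let $\nu_0\ge0$ satisfy $\limsup_j(\ord D^j)/j\le\nu_0$. Then
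\[
\ord D^j\le\nu_0j+8N\quad\text{for all } j\ge0.
\]
\end{proposition}

\begin{proof}
Fix an irrational $\nu>\nu_0$. The maximum $h=\max_j(\ord D^j-\nu j)$ exists, and it is enough to prove $h\le8N$. We have
\begin{equation}\label{eq:h}
\deg D^jy\le\deg y+h+\nu j\quad\text{for all } y\in L,\ j\ge0 .
\end{equation}
Choose $y=x\ne0$ and $j$ for which equality holds, and choose $v\in V$ such that $v(\lambda)D^jx$ has degree $\deg D^jx$.

We use power series in $\tau$ whose coefficients are polynomials in $\mu$ over $L[\alpha,\beta]$.
Give the monomial $\mu^n\tau^i$ the weight $n-\nu i$, and let $\wt$ of a series be the supremum of the weights of its monomials.
Distinct monomials have distinct weights. The map $\varphi=\exp(\tau D)$ is an automorphism of the bracket on $L[[\tau]]$. Put
\[
w=\varphi(x),\qquad z=w(\mu)v .
\]
Then $\wt z=\deg x+h$, and this weight is attained by exactly one term $z_0\mu^n\tau^j$, where $0\ne z_0\in L$.
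Since $z_0$ is not a sandwich, $z_0(\alpha)z_0(\beta)y\ne0$ for some $y\in V$.
Treating $\mu$ and $\tau$ as scalars, put
\[
T(\alpha,\beta)=z(\alpha)z(\beta)y,\qquad T'(\alpha,\beta)=T(\mu+\alpha,\mu+\beta).
\]
The coefficient of $\mu^{2n}\tau^{2j}$ in $T$ is $z_0(\alpha)z_0(\beta)y$, so $\wt T\ge2\deg x+2h$.
The coefficients of $z$ lie in $\fa V$. By Lemma~\ref{lem:Degree}(b), $T$ and $T'$ have total degree at most $4N$ in $\alpha,\beta$.
As $T(\alpha,\beta)=T'(\alpha-\mu,\beta-\mu)$, we obtain
\begin{equation}\label{eq:Lower}
2\deg x+2h\le\wt T'+4N .
\end{equation}

On the other hand, \eqref{eq:Jacobi} gives $z(\mu+\alpha)=[w(\mu),v(\alpha)]=-(v(\alpha)w)(\mu+\alpha)$.
Here $v(\alpha)w=\varphi(x_\alpha)$, where $x_\alpha=(\varphi^{-1}v)(\alpha)x$. Therefore
\[
T'=\varphi\bigl(x_\alpha(\mu+\alpha)\,x_\beta(\mu+\beta)\,\varphi^{-1}y\bigr).
\]
The coefficients of $x_\alpha$ and $x_\beta$ lie in $\fa x$. These two series and the outer $\varphi$
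do not involve $\mu$, and their powers of $\tau$ only lower the weight.
So Lemma~\ref{lem:Degree}(c), applied to the coefficients of $\varphi^{-1}y$, and \eqref{eq:h} give
\[
\wt T'\le2\deg x+(\deg y+h)+3N\le2\deg x+h+4N .
\]
Comparison with \eqref{eq:Lower} yields $h\le8N$.
\end{proof}

We need this estimate for all elements of $\fa$, although they need not be derivations.
Let $\cA$ be the unital subalgebra of $\End L$ generated by $\fa$, and let $\cA_j$ be the span of the products of at most $j$ elements of $\fa$.
By symmetrization and polarization, $\cA_j$ is spanned by the powers $c^i$ with $c\in\fa$, $i\le j$.
For the same reason, the ideal of $\fa$ generated by a set $E$ is spanned by the elements $(\ad c)^ie$ with $c\in\fa$, $e\in E$, $i\ge0$.
For a finite set $C\subset\fa$ put
\[
\rate C=\limsup_{n\to\infty}\frac1n\max\{\ord(c_1\cdots c_n)\mid c_i\in C\}.
\]

\begin{corollary}\label{cor:Key}
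Suppose that $L$ has no nonzero sandwiches, $\nu_0\ge0$, and $\rate C\le\nu_0$ for every finite $C\subset\fa$.
Then $\ord u\le\nu_0j+8N$ for all $u\in\cA_j$.
\end{corollary}

\begin{proof}
Consider the affinization $L[t]$ (see \cite[\S2.7]{Kac}). It is the Lie conformal algebra with translation operator $\partial+d/dt$ in which
\[
(xf)(\lambda)=\sum_{i\ge0}\frac{1}{i!}f^{(i)}(t)\,\partial_\lambda^ix(\lambda),\quad x\in L,\ f\in\Bbbk[t],
\]
acts $\Bbbk[t]$-linearly. It satisfies \eqref{eq:Uniform} with $V[t]$ and the same $N$.
The degree of an element of $L[t]$ is the maximum of the degrees of its coefficients.
The leading coefficient of a sandwich of $L[t]$ is a sandwich of $L$, so $L[t]$ has no nonzero sandwiches.

Let $c=\sum_lx_l\<f_l\>\in\fa$. The derivation $D=(\sum_lx_lf_l)_{(0)}$ of $L[t]$ is a finite sum $\sum_it^ic_i$
with $c_i\in\fa$ and $c_0=c$. The rate of the set $\{c_i\}$ is at most $\nu_0$, so Proposition~\ref{prop:Key} applies.
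It gives $\ord c^j\le\ord D^j\le\nu_0j+8N$ for all $j$.
\end{proof}

It remains to exclude sandwiches in simple algebras. An element $c$ of a Lie algebra over $\Bbbk$ is a sandwich if $(\ad c)^2=0$.
The Zelmanov--Kostrikin theorem \cite{ZK} states that {\em a Lie algebra generated by finitely many sandwiches is nilpotent}.
The passage from subalgebras to ideals in the next proof goes back to Grishkov \cite{Gr}.

\begin{lemma}\label{lem:Simple}
Suppose that $L$ is simple.
\begin{itemize}
\item[(a)] There is a finite-dimensional subspace $E\subseteq\fa$ such that $[\fa,E]$ generates $\fa$ as an ideal.
\item[(b)] $L$ has no nonzero sandwiches.
\end{itemize}
\end{lemma}

\begin{proof}
Since $L$ is simple, the modes of any nonzero element generate $\fa$ as an ideal.

(a) Choose $u,v\in V$ and $n$ with $u_{(n)}v\ne0$, and let $E$ be the span of the $v_{(i)}$, $i<N$.
Modulo $(t_1-t_2)^N$, the space $\Bbbk[t_1,t_2]$ is spanned by the $t_1^lt_2^i$ with $i<N$.
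By \eqref{eq:Inverse}, all modes of $u_{(n)}v$ lie in $[\fa,E]$.

(b) Let $z\ne0$ be a sandwich. By \eqref{eq:Jacobi}, its modes are sandwiches of $\fa$,
and $\fa$ is spanned by the elements $y=(\ad c)^jz_{(n)}$. In $\fa[[\tau]]$, the element
\[
(\exp(\tau\ad c)-1)^jz_{(n)}=\tau^jy+O(\tau^{j+1})
\]
is a linear combination of the sandwiches $\exp(i\tau\ad c)z_{(n)}$, $0\le i\le j$.
By the Zelmanov--Kostrikin theorem, finitely many such series generate a nilpotent algebra.
Taking the lowest coefficients of their commutators, we see that the same is true for the elements $y$.
Thus $\fa$ is locally nilpotent.

By (a), there is a finite set $C\subset\fa$ such that $E\subseteq\sum_{n\ge1}(\ad C)^nE$.
Iterating this inclusion, we find that $E$ lies in every term of the lower central series of the subalgebra generated by $C$ and $E$.
Hence $E=0$ and $\fa=0$, a contradiction.
\end{proof}

\section{Poisson envelopes of simple conformal algebras}\label{sec:Poisson}

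Let $L$ be simple and uniformly local. Since $[\cA_i,\cA_j]\subseteq\cA_{i+j-1}$, the space
$\gr\cA=\bigoplus_j\cA_j/\cA_{j-1}$ is a Poisson algebra. Denote by $\bar c$ the image of $c\in\fa$ in $\cA_1/\cA_0$.
The field in Theorem~\ref{thm:Poisson} will be obtained from $\gr\cA$, unless all the $\bar c$ are nilpotent.
We treat that case first.

\begin{proposition}\label{prop:Nil}
If $\bar c$ is nilpotent for every $c\in\fa$, then $\ord u\le8N$ for all $u\in\cA$.
\end{proposition}

\begin{proof}
The numbers $o_j=\sup\{\ord u\mid u\in\cA_j\}$ form a subadditive sequence with $0\le o_j\le Nj$. Put $\nu=\lim o_j/j$.
Fix a basis of the space $E$ from Lemma~\ref{lem:Simple}, and choose $k\ge2$ such that $c^k\in\cA_{k-1}$ for every basis element $c$.
Put $\nu_0=(1-1/k)\nu\ge\nu/2$. We will prove that
\begin{equation}\label{eq:Rate}
\rate C\le\nu_0\quad\text{for every finite } C\subset\fa.
\end{equation}
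Then Corollary~\ref{cor:Key} and Lemma~\ref{lem:Simple}(b) give $o_j\le\nu_0j+8N$.
This implies $\nu\le\nu_0$, hence $\nu=\nu_0=0$ and $o_j\le8N$.

For a real $b>0$, extend the order to series by $\ord\sum_iu_i\sigma^i=\sup_i(\ord u_i-bi)$.
It is still subadditive on products, and it is at most $o_l$ on $\cA_l[[\sigma]]$.
Define the rate of a finite subset of $\fa[[\sigma]]$ as before. We claim that
\begin{equation}\label{eq:Convex}
\rate\{c_1,\dots,c_p\}\le\max(\nu/2,\rate c_1,\dots,\rate c_p).
\end{equation}
Indeed, reorder the factors in a word of length $n$ in the $c_i$. The word becomes a linear combination of products
$c_1^{n_1}\cdots c_p^{n_p}u$, where $u$ is a product of $l$ iterated commutators of the $c_i$.
Each commutator uses at least two letters, so $n_1+\dots+n_p+2l\le n$. Since $\ord u\le o_l$, \eqref{eq:Convex} follows.
The right-hand side of \eqref{eq:Convex} also bounds the rate of any finite set of linear combinations of the $c_i$.

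Let $c$ be a basis element of $E$, let $c'\in\fa$, and write $\hat c=\exp(\sigma\ad c')c=\sum_ic_i\sigma^i$.
Then $\hat c^{\,k}=\exp(\sigma\ad c')(c^k)\in\cA_{k-1}[[\sigma]]$, so $\rate\hat c\le\nu_0$ for every $b$.

Suppose that $\rate c_i>\nu_0$ for some $i$. The rates of all the $c_i$ are at most $N$, so the maximum
$\rho=\max_i(\rate c_i-bi)$ exists. For small $b$ we have $\rho>\nu_0$.
Avoiding countably many values of $b$, we may assume that the maximum is attained at a single index $i_0$.
Take $l>i_0$ with $bl\ge N$, and write
\[
c_{i_0}\sigma^{i_0}=\hat c-\sum_{i<l,\ i\ne i_0}c_i\sigma^i-\sum_{i\ge l}c_i\sigma^i .
\]
The left-hand side has rate $\rho$. On the right, $\hat c$ and the terms of the finite sum have rates less than $\rho$,
and the last series has order at most $0$. This contradicts \eqref{eq:Convex}.

Hence $\rate\,(\ad c')^ic\le\nu_0$ for all $i$. These elements span $\fa$ by Lemma~\ref{lem:Simple}(a),
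so \eqref{eq:Convex} gives \eqref{eq:Rate}.
\end{proof}

\begin{lemma}\label{lem:Current}
A simple subalgebra of a current algebra is isomorphic to $\Cur\fg$ for a simple Lie algebra $\fg$.
\end{lemma}

\begin{proof}
Let $L\subseteq\Cur\fg=\fg[s]$, where $s=-\partial$. The bracket of two polynomials $p$, $q$ is $[p(\lambda),q(s-\lambda)]$.
The coefficients of the elements of $L$ span a subalgebra, and we may assume that it is $\fg$.
If $J$ is a proper ideal of $\fg$, the map $L\to\Cur(\fg/J)$ is nonzero, hence injective.
So the finitely many coefficients of one nonzero element of $L$ generate $\fg$ as an ideal, and $\fg$ has a maximal ideal.
Passing to the quotient, we may assume that $\fg$ is simple.

Let $\fg_r$ be the space of coefficients of $s^r$ in the elements of $L$ of degree at most $r$ in $s$.
If $q=q_rs^r+\cdots$, the coefficient of $s^r$ in $[p(\lambda),q(s-\lambda)]$ is $[p(\lambda),q_r]$. Hence $\fg_r$ is an ideal.
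Take the least $r$ with $\fg_r\ne0$. Then $\fg_r=\fg$, and there are $p,q\in L$ of degree $r$ with $[p_r,q_r]\ne0$.
The coefficient of $\lambda^{2r}$ in their bracket is $\pm[p_r,q_r]$, a nonzero constant polynomial in $L$.
Therefore $r=0$ and $L=\fg[s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Poisson}]
Case 1: all the $\bar c$ are nilpotent. Take $0\ne y\in L$ and put $M=\cA y$.
By Proposition~\ref{prop:Nil}, the degrees of the elements of $M$ are bounded.
So for each $x\in L$ the restriction $p_x(\lambda)=x(\lambda)|_M$ is a polynomial with coefficients in $\mathfrak{gl}(M)$.
By \eqref{eq:Sesq} and \eqref{eq:Jacobi}, $x\mapsto p_x(-\partial)$ is a homomorphism $L\to\Cur\mathfrak{gl}(M)$.
It is nonzero because $y$ is not central. Lemma~\ref{lem:Current} gives (a).

Case 2: some $\bar c$ is not nilpotent. Choose a minimal prime ideal $\mathfrak p$ of the commutative algebra $\gr\cA$
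with $\bar c\notin\mathfrak p$. It is stable under every derivation $\delta$ of $\gr\cA$.
Indeed, the largest $\delta$-stable ideal inside $\mathfrak p$ is the kernel of the homomorphism
$\exp(\tau\delta)\colon\gr\cA\to(\gr\cA/\mathfrak p)[[\tau]]$, so it is prime and equals $\mathfrak p$.
Hence the field of fractions $K$ of $\gr\cA/\mathfrak p$ is a Poisson field.
The commutator with $\partial$ preserves each $\cA_j$ and induces a derivation $\delta$ of both operations of $K$.

Let $\bar x(\lambda)\in K[[\lambda]]$ be the image of $x(\lambda)$. Then $\bar v\ne0$ for some $v\in V$, and
\[
(\partial_\lambda-\partial_\mu)^N\bar u(\lambda)\bar v(\mu)=0,\quad u\in V .
\]
Take here the coefficient of the lowest power of $\mu$ that occurs in $\bar v(\mu)$.
We get a nontrivial linear differential equation with constant coefficients for $\bar u$.
So, over the algebraic closure of $K$, each $\bar u$ is a finite sum of terms $e^{\theta\lambda}p(\lambda)$ with polynomials $p$.
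If $\theta\ne\theta'$, then $\partial_\lambda-\partial_\mu$ is injective on the polynomial multiples of $e^{\theta\lambda+\theta'\mu}$.
Therefore only one exponent $\theta$ occurs, the same for all $u\in V$, and $\theta\in K$ by Galois invariance. Thus
\[
\bar x(\lambda)=e^{\theta\lambda}p_x(\lambda),\quad p_x\in K[\lambda],\quad\text{for all } x\in L.
\]
For $u\in V$, the polynomial $p_u(\lambda)p_u(s-\lambda)$ has degree less than $N$ in $\lambda$, so $p_u$ has degree less than $N/2$.

By \eqref{eq:Sesq}, $\delta\bar x=-\lambda\bar x$, that is, $(1+\delta\theta)\lambda p_x+\delta p_x=0$.
Comparing degrees gives $\delta\theta=-1$ and $\delta p_x=0$.
So the coefficients of $p_x$ lie in the Poisson subfield $F=\ker\delta$,
and $d=\{\theta,\cdot\}$ restricts to a derivation of both operations of $F$. Relation \eqref{eq:Jacobi} now reads
\begin{equation}\label{eq:Hom}
p_{[x_\lambda y]}(\lambda+\mu)=\{p_x(\lambda),p_y(\mu)\}+\lambda p_x(\lambda)\,dp_y(\mu)-\mu p_y(\mu)\,dp_x(\lambda).
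\end{equation}
With $\mu=-\lambda-\partial$, the right-hand side is the bracket \eqref{eq:Quadratic}.
Hence $x\mapsto p_x(-\partial)$ is a nonzero homomorphism $L\to Q(F^{(d)})$, and it is injective because $L$ is simple.
If $d$ kills all coefficients of the $p_u$, $u\in V$, then $L\subseteq\Cur(\ker d)$ and Lemma~\ref{lem:Current} gives (a).
Otherwise (b) holds.

Finally, a Lie algebra $\fg$ with zero product $\circ$ is special, since it lies in its symmetric Poisson algebra with $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Criteria}\textup{(i)}]
Every pair of elements of a quadratic algebra is local of some order, so its finitely generated subalgebras are $2$-local.
Conversely, if $L$ is $2$-local, apply Lemma~\ref{lem:Uniform} and Theorem~\ref{thm:Poisson}.
\end{proof}

\begin{corollary}\label{cor:NilGD}
Let $V$ be a GD-algebra such that $Q(V)$ is simple. If all the operators $a\mapsto a\circ b$, $b\in V$, are locally nilpotent,
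then $Q(V)$ is isomorphic to a current algebra.
\end{corollary}

\begin{proof}
Suppose that Theorem~\ref{thm:Poisson}(b) holds. As $N=3$, we have $p_a(\lambda)=q(a)+\lambda r(a)$ for linear maps $q,r\colon V\to F$.
The coefficients of $\lambda^2\mu$ and $\lambda^2$ in \eqref{eq:Hom} give $r(a)\,dr(b)=0$ and $r(a\circ b)=r(a)\,dq(b)$.
In particular, $dr=0$. If $r=0$, the coefficient of $\lambda$ gives $q(a\circ b)=q(a)\,dq(b)$.
In either case there is a nonzero linear map $\chi\colon V\to F$ with $\chi(a\circ b)=\chi(a)\,dq(b)$.
Since $F$ is a field, local nilpotency forces $dq=0$. This contradicts (b).
\end{proof}

\begin{example}\label{exmp:sl2}
Let $V=\mathfrak{sl}_2$ with its standard basis $e,h,f$, and let the only nonzero products be
\[
f\circ f=h,\quad f\circ h=-4e,\quad h\circ f=2e .
\]
Formula \eqref{eq:Quadratic} is then the bracket of $\Cur\mathfrak{sl}_2$ written in the basis $e$, $h$, $f-\partial e$.
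So $V$ is a GD-algebra and $Q(V)$ is simple. However, all special GD-algebras satisfy the identity \cite{KSO}
\[
[x_1,x_3\circ x_2]\circ x_4+([x_3,x_1]\circ x_2)\circ x_4
=[x_1,(x_3\circ x_4)\circ x_2]+[x_3\circ x_4,x_1]\circ x_2,
\]
and at $x_1=\dots=x_4=f$ its sides are $2h$ and $-4h$. Hence $V$ is not special.
\end{example}

\section{Associative envelopes of simple conformal algebras}\label{sec:Assoc}

In this section $L$ is generated by a finite set $X$.

\begin{proposition}\label{prop:Necessary}
If $L$ embeds into an associative conformal algebra $A$, then $L$ is $3$-local.
\end{proposition}

\begin{proof}
On $A$ we have $a(\lambda)=l_a(\lambda)-r_a(\lambda)$, where $l_a(\lambda)y=a_\lambda y$ and $r_a(\lambda)y=y_{-\lambda-\partial}a$.
By associativity, the operators $l$ commute with the operators $r$, and
\[
l_a(\lambda)l_b(\mu)=l_{a_\lambda b}(\lambda+\mu),\qquad r_a(\lambda)r_b(\mu)=r_{b_\mu a}(\lambda+\mu).
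\]
Let $N$ exceed the degrees of all $a_\lambda b$ with $a,b\in X$. Then $(\partial_\lambda-\partial_\mu)^N$ kills both products.
Each of the eight terms of $a_1(\lambda_1)a_2(\lambda_2)a_3(\lambda_3)$ contains two operators of the same kind,
and they can be made adjacent.
\end{proof}

\begin{lemma}\label{lem:Rep}
Suppose that $L$ is simple. Let $W$ be a linear space, and let $\rho\colon L\to(\End W)[[\lambda]]$ be a nonzero linear map such that
\begin{equation}\label{eq:Rep}
\rho_{\partial x}(\lambda)=-\lambda\rho_x(\lambda),\qquad [\rho_x(\lambda),\rho_y(\mu)]=\rho_{[x_\lambda y]}(\lambda+\mu).
\end{equation}
If the pairs $(\rho_a,\rho_b)$, $a,b\in X$, are local, then $L$ embeds into an associative conformal algebra.
\end{lemma}

\begin{proof}
For series $u,v$ put $\partial u=-\lambda u$, and define $u_{(n)}v$ by
$u(\lambda)v(\mu)=\sum_n\frac{\lambda^n}{n!}(u_{(n)}v)(\lambda+\mu)$.
The sum is finite exactly when $(u,v)$ is local. These operations preserve pairwise locality (Dong's lemma):
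if powers of $\partial_\lambda-\partial_\mu$ and of $\partial_\mu-\partial_\kappa$ kill $u(\lambda)v(\mu)w(\kappa)$,
then so does a power of $\partial_\lambda-\partial_\kappa$.
Hence the $\rho_a$ generate an associative conformal algebra.
By \eqref{eq:Rep}, $\rho$ is a homomorphism into its commutator algebra, and it is injective since $L$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Criteria}\textup{(ii)}]
In view of Proposition~\ref{prop:Necessary}, we have to embed an $m$-local simple algebra $L$.
Take $m$ minimal, and let $N$ be as in \eqref{eq:mLocal}.
If $m=2$, apply Lemma~\ref{lem:Rep} with $\rho_x=x(\lambda)$. So let $r=m-1\ge2$.
We will construct a module on which the modes are concentrated at $r$ distinct points, and then keep the action at one of them.

The algebra $R_0=\Bbbk[z_1,\dots,z_r]$ acts on $Y_0=(\End L)[[\lambda_1,\dots,\lambda_r]]$ by $z_i=\partial_{\lambda_i}$.
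To insert $g\otimes c\in R_0\otimes\fa$ into a product of series means to insert $c$ and to apply $g$ to the result.
Insertion on the left is an action of $R_0\otimes\fa$ on $Y_0$.
By \eqref{eq:Jacobi}, in a product where each $\lambda_i$ occurs in one factor only,
\begin{equation}\label{eq:Commute}
x\<f\>\text{ commutes with }a(\lambda_i)\text{ if a high power of }t-z_i\text{ divides } f .
\end{equation}
Put
\[
\Delta=\prod_{i<j\le r}(z_i-z_j),\quad \Delta_0=\prod_{i<j<r}(z_i-z_j),\quad \pi=\prod_{i<r}(t-z_i),\quad q=(t-z_r)\pi .
\]
Below, $\mathbf a$ denotes an arbitrary product $a_1(\lambda_1)\cdots a_{r-1}(\lambda_{r-1})$ with $a_i\in X$.

{\em Step 1.} Let $I$ be the set of $x\in L$ for which there is $p$ such that $\Delta^p\mathbf a\,x(\lambda_r)=0$ for all $\mathbf a$.
Equivalently, $\Delta_0^p\mathbf a\,x\<\pi^pf\>=0$ for all $\mathbf a$ and all $f\in\Bbbk[t]$.
By \eqref{eq:Modes}, Lemma~\ref{lem:Powers} with $g=\pi$, and \eqref{eq:Commute}, the set $I$ is an ideal.
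It does not contain $X$, because $L$ is not $r$-local. Hence $I=0$.

{\em Step 2.} Put $R=R_0[\Delta^{-1}]$ and $Y=R\otimes_{R_0}Y_0$.
Let $W_0$ consist of all $w\in Y$ such that, for every $x\in L$, we have $x\<q^pR[t]\>w=0$ for some $p$.
It is an $R\otimes\fa$-submodule by \eqref{eq:Modes}. It contains $w=\mathbf a\,b(\lambda_r)$ for every $b\in X$.
Indeed, \eqref{eq:mLocal} gives
\begin{equation}\label{eq:Support}
\Delta^N x\<q^Nf\>w=0\ \text{ in } Y_0,\qquad x\in X,\ f\in R_0[t],
\end{equation}
and the elements $x$ with the required property form a subalgebra by Lemma~\ref{lem:Powers}.

By the Chinese remainder theorem, there are $e_p\in R[t]$ with $e_p\equiv1$ modulo $(t-z_r)^p$ and $e_p\equiv0$ modulo $\pi^p$.
For $w\in W_0$, the vector $x\<fe_p\>w$ does not depend on $p$ once $p$ is large. Put
\[
\rho_x(\lambda)w=\sum_{n\ge0}\frac{\lambda^n}{n!}\,x\<t^ne_p\>w,\qquad p\gg0 .
\]
We have $e_p^2\equiv e_p$ modulo $q^p$, and $e_p^{(i)}\equiv0$ modulo $q^{p-i}$ for $1\le i\le p$.
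So \eqref{eq:Modes} shows that $\rho$ satisfies \eqref{eq:Rep}.
Let $W$ be the smallest $\rho$-invariant $R$-submodule of $W_0$ that contains all $\mathbf a\,b(\lambda_r)$, $b\in X$.

{\em Step 3.} We show that $(\rho_a,\rho_{a'})$ is local of order $N$ on $W$ for $a,a'\in X$.
By \eqref{eq:Commute}, $W$ is spanned over $R$ by elements
\[
w=\mathbf a\,x_1\<f_1e_p\>\cdots x_l\<f_le_p\>\,b(\lambda_r).
\]
For large $p$, the polynomial $(t_1-t_2)^Ne_p(t_1)e_p(t_2)$ is divisible in $R[t_1,t_2]$ by
$\bigl((t_1-t_2)\pi(t_1)\pi(t_2)\Delta_0\bigr)^N$.
Up to sign, this is the operator in \eqref{eq:mLocal} for the $m$ adjacent factors of $a(\lambda)a'(\mu)\mathbf a$,
with $t_1=\partial_\lambda$ and $t_2=\partial_\mu$.
Hence $(\partial_\lambda-\partial_\mu)^N\rho_a(\lambda)\rho_{a'}(\mu)w=0$.

{\em Step 4.} By Lemma~\ref{lem:Rep}, it remains to see that $\rho$ is nonzero on $W$. Suppose the contrary.
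Let $b,b'\in X$ and $w=\mathbf a\,b'(\lambda_r)$, and fix a large $p$.
Since $\pi^p\equiv\pi^pe_p$ modulo $q^p$, we have $b\<\pi^pf\>w=0$ in $Y$ for all $f\in R_0[t]$.
By \eqref{eq:Support}, and because $R_0[t]/(q^N)$ is a finitely generated $R_0$-module,
a single power of $\Delta$ kills all these elements in $Y_0$.
Using \eqref{eq:Commute} and increasing $p$, we get
\[
\Delta_0^p\,\mathbf a\,b\<\pi^pf_1\>\,b'\<\pi^pf_2\>=0,\qquad f_1,f_2\in\Bbbk[t].
\]
The same holds with $b$ and $b'$ interchanged. By Lemma~\ref{lem:Powers}, $b_{(n)}b'\in I=0$ for all $n$.
Then $L$ is abelian, a contradiction.
\end{proof}

The algebra in Theorem~\ref{thm:Counter} comes from the first Hamiltonian structure of the Korteweg--de Vries equation.
Its simplicity is a classical counterpart of an observation of D'Andrea on vertex algebras \cite{DA}.

\begin{proof}[Proof of Theorem~\ref{thm:Counter}]
The algebra of differential polynomials $B=\Bbbk[u,u',u'',\dots]$ is a Lie conformal algebra relative to
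\[
[f_\lambda g]=\sum_{i,j\ge0}\frac{\partial g}{\partial u^{(j)}}(\lambda+\partial)^{j+1}(-\lambda-\partial)^i\frac{\partial f}{\partial u^{(i)}},
\]
see \cite{BDK}. The constants are central. Let $L$ be the subalgebra of $B/\Bbbk$ generated by $u$, $u^4$, and $(u')^2$.

Grade $B$ by giving $u^{(j)}$ the weight $j+1$. The weight of $f_{(n)}g$ is the sum of the weights of $f$ and $g$ minus $n+1$.
Thus $L$ is graded by positive weights. Its generators have weights at most $4$, so $S(l)\le4l$.

The mode $u_{(j+1)}$ is a nonzero multiple of $\partial/\partial u^{(j)}$. Hence $u^3,u^2\in L$,
and every nonzero ideal $J$ of $L$ contains a nonzero element $p(\partial)u$.
From $[p(\partial)u\,{}_\lambda\,u^3]=3\lambda p(-\lambda)u^2$ we get $u^2\in J$.
The mode $(u^2)_{(1)}$ multiplies a homogeneous element by twice its weight, so $J=L$. Therefore $L$ is simple.

The zeroth mode $D$ of $-(u')^2/2$ is the derivation $u^{(j)}\mapsto u^{(j+3)}$ of $B$. For $D^n(u^4)\in L$ we have
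\[
u(\lambda_1)u(\lambda_2)u(\lambda_3)\,D^n(u^4)=24\lambda_1\lambda_2\lambda_3\,(P+\partial^3)^nu,
\qquad P=\lambda_1^3+\lambda_2^3+\lambda_3^3 .
\]
If $L$ were $3$-local, a single operator $\prod_{i<j}(\partial_{\lambda_i}-\partial_{\lambda_j})^N$ would kill
$\lambda_1\lambda_2\lambda_3P^n$ for all $n$. But the result of applying it is $P^{n-3N}$ times a polynomial in $n$
whose coefficient of $n^{3N}$ is $\lambda_1\lambda_2\lambda_3\prod_{i<j}(3\lambda_i^2-3\lambda_j^2)^N$.
This is nonzero for large $n$. Proposition~\ref{prop:Necessary} completes the proof.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:Criteria}, a finitely generated simple algebra is $2$-local, or $3$-local but not $2$-local, or not $m$-local for any $m$.
All three cases occur. The first is illustrated by the Virasoro algebra, and the third by Theorem~\ref{thm:Counter}.
For the second, take $\mathrm{gc}_1=\Bbbk[\partial,x]$, the commutator algebra of conformal endomorphisms of $\Bbbk[\partial]$ \cite{Kac}.
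There $1(\lambda)1(\mu)x^n=(x+\lambda+\mu)^n-(x+\lambda)^n-(x+\mu)^n+x^n$, so the pair $(1,1)$ is not local.
\end{remark}

\begin{remark}
Our theorems describe embeddings; they do not list the simple algebras up to isomorphism.
Two questions remain on the way to such a list.
If $Q(V)$ is simple and is not a current algebra, must $V$ itself be special?
Is every finitely generated simple algebra that is $3$-local but not $2$-local the derived algebra of the skew elements
of an associative conformal algebra with involution?
\end{remark}

\end{document}
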